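# A short proof that high-dimensional lattices recover from forest fires

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahlberg, Duminil-Copin, Kozma and Sidoravicius proved that, in high dimensions, supercritical percolation survives the removal of a sufficiently thin infinite cluster. We prove this by a single Peierls argument, without the one-arm estimate of Kozma and Nachmias. The idea is that burnt blocks can be joined in pairs by edge-disjoint open paths, so the BK inequality applies to them.

## 1. Introduction

Give the edges of $\mathbb Z^d$ independent uniform labels in $[0,1]$. Let $\omega_p$ be the set of edges with label at most $p$, and let $\mathbb P_p$ be its law. Write $p_c$ for the critical probability and $\mathcal C_\infty(p)$ for the infinite cluster of $\omega_p$.

In the self-destructive percolation of van den Berg and Brouwer [BB], one closes the edges of $\mathcal C_\infty(p)$ in $\omega_p$ and then adds an independent percolation $\omega'_\varepsilon$ of density $\varepsilon$. The lattice *recovers from fires* if for every $\varepsilon>0$ there is $p>p_c$ for which the resulting configuration almost surely has an infinite cluster.

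We prove the following statement, which contains Theorems 1 and 2 of [ADKS].

**Theorem.** *Let $d\ge 11$. For every $q\in(p_c,1]$ there is $p\in(p_c,q)$ such that, almost surely, $\omega_q$ contains an infinite path with no vertex in $\mathcal C_\infty(p)$. Consequently, $\mathbb Z^d$ recovers from fires.*

### Previous work

The theorem is due to Ahlberg, Duminil-Copin, Kozma and Sidoravicius [ADKS], and theirs is the only proof I know of. The explicit range $d\ge11$ comes from later work of Fitzner and van der Hofstad [FH].

The proof in [ADKS] rests on the theorem of Kozma and Nachmias [KN] that a critical cluster reaches distance $n$ with probability $O(n^{-2})$. That theorem is deduced from estimates on the two-point function. The deduction has recently been shortened [EGPS, PS], but it remains a substantial argument.

The case $q=1$ was also treated by Grimmett, Holroyd and Kozma [GHK], again using [KN]. Bock, Damron, Newman and Sidoravicius [BDNS] gave an elementary proof of that case for $d\ge10$, which does not address $q$ close to $p_c$. Planar lattices do not recover from fires [KMS].

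### What is new

The new step is to bound the probability that many blocks meet $\mathcal C_\infty(p)$ by pairing them up inside that cluster. The two proofs compare as follows.

| | [ADKS] | This paper |
|---|---|---|
| Input at $p_c$ | two-point estimates, then the one-arm theorem | the two-point upper bound only |
| Input at $q$ | Grimmett–Marstrand, then the good-box estimate of static renormalization | Grimmett–Marstrand and uniqueness of the infinite cluster |
| Coarse-graining | two rounds, each using a comparison theorem for dependent percolation | one round, by a direct count |
| Burnt vertices | blocks must survive the deletion of any $M$ vertices, which needs an exponential estimate and a finite-energy argument | burnt blocks are discarded |

Two ideas are kept from [ADKS]: coarse-graining along a two-dimensional slab, and passing from $p_c$ to $p>p_c$ by continuity for a local event. The pairing lemma below is a classical fact about $T$-joins [EJ]. Cutting a cluster into edge-disjoint pieces to bound a probability goes back to the tree-graph inequalities [AN]; see also [Hu]. Gluing paths by uniqueness is a standard device, used for example in [DST].

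### Results used

Write $\|\cdot\|$ for the sup norm, $B_n=\{x:\|x\|\le n\}$ and $\partial B_n=\{x:\|x\|=n\}$. Identify $\mathbb Z^2$ with $\mathbb Z^2\times\{0\}^{d-2}$.

We use the Harris and BK inequalities and the uniqueness of the infinite cluster [G, Chapters 2 and 8], together with two further facts.

**(TP) Two-point bound** (Hara [Ha] for large $d$; [FH, Theorem 1.4] for $d\ge11$). There is $C$ such that
$$\mathbb P_{p_c}(x\leftrightarrow y)\le C\|x-y\|^{2-d}\qquad\text{for all }x\ne y.$$

**(S) Connections in a slab** [G, Lemma 7.78]. For $d\ge3$ and $q>p_c$ there are $k\in\mathbb N$ and $\delta>0$ such that, for all large $L$,
$$\mathbb P_q\big(0\leftrightarrow Le_1\text{ in }[-L,L]^2\times[0,k]^{d-2}\big)\ge\delta .$$

Fact (S) is a textbook consequence of the Grimmett–Marstrand theorem [GM], and Section 3 recalls the short deduction. Both facts are ingredients of the results quoted in [ADKS]: (TP) of the one-arm theorem, and (S) of the good-box estimate.

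## 2. The proof

**Pairing lemma.** *Any $2j$ distinct vertices of a connected graph can be joined in pairs by $j$ edge-disjoint paths.*

*Proof.* Choose the pairing and the paths to minimize the total length. Suppose two paths share an edge $ab$, and write them as $x\cdots ab\cdots y$ and $x'\cdots ab\cdots y'$. Joining $x$ to $x'$ through $a$, and $y$ to $y'$ through $b$, reduces the total length. This is a contradiction. $\square$

Fix $q>p_c$ and put $\eta=17^{-36}$. We shall choose integers $m<n$, then $L\ge 2n$, and finally $p$. To each *site* $v\in\mathbb Z^2$ attach the block
$$T_v=Lv+\big([-L,L]^2\times[-n,n]^{d-2}\big).$$
Distinct sites that are congruent modulo $3\mathbb Z^2$ have disjoint blocks.

### Step 1. Good sites

Call $v$ *good* if the following hold in $\omega_q$, and *bad* otherwise.

- **(a)** For each of the four neighbours $w$ of $v$, some open path in $T_v$ joins $Lv+B_m$ to $Lw+B_m$.
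- **(b)** All vertices of $Lv+B_m$ that are connected to $Lv+\partial B_n$ are connected to each other in $Lv+B_n$.

Both conditions depend only on the edges in $T_v$.

Take $k,\delta$ from (S), choose $J$ with $4(1-\delta)^J\le\eta/2$, and put $m=J(k+1)$. The translates of the slab in (S) by $i(k+1)e_3$, for $0\le i<J$, are disjoint. They give $J$ independent chances to join $B_m$ to $Le_1+B_m$. By symmetry, (a) fails with probability at most $\eta/2$ whenever $n>m$ and $L$ is large.

By uniqueness of the infinite cluster, (b) at $v=0$ almost surely holds for all large $n$. Fix $n>m$ so that it fails with probability at most $\eta/2$. Then, for all large $L$,
$$\mathbb P(v\text{ is bad})\le\eta. \tag{1}$$

Suppose $v_0,v_1,\dots$ is an infinite self-avoiding path of good sites. Let $\gamma_i$ be the path given by (a) for $v=v_i$ and $w=v_{i+1}$. Both $\gamma_{i-1}$ and $\gamma_i$ have an endpoint in $Lv_i+B_m$, and both meet $Lv_i+\partial B_n$ because $L-m\ge n$. By (b), they are connected inside $T_{v_i}$. Hence $\bigcup_iT_{v_i}$ contains an infinite path of $\omega_q$.

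Call $v$ *burnt* if $T_v$ meets $\mathcal C_\infty(p)$. It now suffices to find an infinite path of sites that are neither bad nor burnt.

### Step 2. Choice of $L$ and $p$

Let $F=\bigcup_{w\in3\mathbb Z^2\setminus\{0\}}T_w$. For such $w$, the distance from $T_0$ to $T_w$ is at least $L(\|w\|-2)\ge L\|w\|/3$. Since $n$ is fixed, $|T_0|=O(L^2)$, and (TP) gives
$$\mathbb P_{p_c}(T_0\leftrightarrow F)\le C|T_0|^2\sum_{w\in3\mathbb Z^2\setminus\{0\}}\big(L\|w\|/3\big)^{2-d}=O(L^{6-d}). \tag{2}$$
Fix $L\ge2n$ so large that (1) holds and the probability in (2) is less than $\eta$.

There is no infinite cluster at $p_c$. Indeed, Harris' inequality and uniqueness give $\mathbb P_{p_c}(0\leftrightarrow\infty)^2\le\mathbb P_{p_c}(0\leftrightarrow x)$, which tends to $0$ as $x\to\infty$. So for some large $R>L$, the increasing event
$$E_0=\{T_0\leftrightarrow F\cup\partial B_R\}$$
has $\mathbb P_{p_c}(E_0)<\eta$. It depends only on the edges in $B_R$, so its probability is continuous in the parameter. Fix $p\in(p_c,q)$ with
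$$\mathbb P_p(E_0)\le\eta. \tag{3}$$

Let $E_v$ be the translate of $E_0$ by $Lv$, evaluated in $\omega_p$. Any path of $\omega_p$ from $T_v$ to the block of another site congruent to $v$ is a witness for $E_v$.

### Step 3. The Peierls argument

**Claim.** *For every set $\Gamma$ of $N$ sites,*
$$\mathbb P(\text{every site of }\Gamma\text{ is bad or burnt})\le 2^{N+1}\eta^{\lfloor N/36\rfloor}.$$

*Proof.* Put $j=\lfloor N/36\rfloor$. There are nine congruence classes modulo $3\mathbb Z^2$. So on the event in question, $\Gamma$ contains $2j$ congruent sites that are all bad or all burnt.

Congruent sites are bad independently. By (1) and a union bound over subsets of $\Gamma$, the first case has probability at most $2^N\eta^{2j}$.

In the second case, pick a vertex of $\mathcal C_\infty(p)$ in each of the $2j$ blocks. Since $\mathcal C_\infty(p)$ is connected, the pairing lemma joins these vertices in pairs by $j$ edge-disjoint paths of $\omega_p$. Thus there are $j$ distinct sites $v\in\Gamma$ whose events $E_v$ occur disjointly. By the BK inequality, (3) and a union bound over subsets of $\Gamma$, this has probability at most $2^N\eta^j$. $\square$

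Suppose there is no infinite nearest-neighbour path of sites that are neither bad nor burnt. By planar duality, the origin is then surrounded by arbitrarily long circuits of bad or burnt sites, with diagonal steps allowed. At most $N8^N$ circuits of length $N$ surround the origin, and
$$\sum_N N8^N\,2^{N+1}\eta^{\lfloor N/36\rfloor}\le \frac2\eta\sum_N N\Big(\frac{16}{17}\Big)^N<\infty .$$
By the Claim and the Borel–Cantelli lemma, almost surely only finitely many of these circuits consist of bad or burnt sites. The required path of sites therefore exists almost surely. This proves the first assertion of the theorem.

### Recovery from fires

Given $\varepsilon\in(0,1]$, apply the first assertion with $q=p_c+\varepsilon(1-p_c)$ to obtain $p$. The pair $(\omega_p,\ \omega_p\cup\omega'_\varepsilon)$ has the same law as $(\omega_p,\omega_{q'})$, where $q'=p+\varepsilon(1-p)\ge q$. So $\omega_p\cup\omega'_\varepsilon$ almost surely contains an infinite path avoiding $\mathcal C_\infty(p)$. The fire closes no edge of this path. $\blacksquare$

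## 3. Complements

The proof of the theorem is complete, and it applies to any $d>6$ for which (TP) holds. This section derives (S) from the Grimmett–Marstrand theorem, in a form that also lets us weaken (TP).

The Grimmett–Marstrand theorem ([GM]; [G, Theorem 7.2]) states the following. If $W\subset\mathbb Z^d$ is infinite and connected with $p_c(W)<1$, and $r>p_c$, then $p_c(2hW+B_h)<r$ for some integer $h\ge1$. We apply it to a wedge and use the standard crossing argument.

**Lemma.** *Let $d\ge3$, $q>p_c$ and $a\in(0,1]$. There are $k\in\mathbb N$ and $\delta>0$ such that, for all large $L$,*
$$\mathbb P_q(0\leftrightarrow Le_1\text{ in }H)\ge\delta,\qquad\text{where }H=[0,L]\times[0,L^a]\times[0,k]^{d-2}.$$
*In particular, (S) holds.*

*Proof.* The wedge $W=\{(s,t)\in\mathbb Z^2:s\ge0,\ 0\le t\le s^{a/2}\}$ has $p_c(W)<1$ [G, §11.5]. Fix $r\in(p_c,q)$, take $h$ as above, and put $k=2h$. The set $kW+[0,k]^d$ is a translate of $2hW+B_h$, is connected, and contains $0$. So with some probability $\vartheta>0$, it contains an infinite path of $\omega_r$ starting at $0$.

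For large $L$, the part of this set with $x_1\le L$ lies in $H$. By reflection and Harris' inequality, with probability at least $\vartheta^2$ there are paths of $\omega_r$ in $H$ from $0$ to $\{x_1=L\}$ and from $Le_1$ to $\{x_1=0\}$.

Project both paths to the first two coordinates. One joins the lower left corner of a rectangle to its right side, and the other joins the lower right corner to its left side. They therefore share a site $z$, which we choose as a function of $\omega_r$.

Given $\omega_r$, the edges belong to $\omega_q$ independently, each with probability at least $q-r$. So the whole column $\{z\}\times[0,k]^{d-2}$ is open in $\omega_q$ with conditional probability at least $(q-r)^{d(k+1)^{d-2}}$. In that case it joins the two paths. Take $\delta=\vartheta^2(q-r)^{d(k+1)^{d-2}}$. $\square$

**Proposition.** *The conclusions of the theorem hold in every dimension $d\ge3$ in which $\mathbb P_{p_c}(0\leftrightarrow x)=O(\|x\|^{-\alpha})$ for some $\alpha>2$.*

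*Proof.* Choose $a\in(0,1]$ with $2+2a<\alpha$. Replace each block $T_v$ by the cross
$$Lv+\{x\in T_0:\min(|x_1|,|x_2|)\le L^a\},$$
which has $O(L^{1+a})$ vertices and contains $Lv+B_n$ when $L$ is large. In Step 1, use the lemma in place of (S). The sum in (2), now with exponent $-\alpha$, still converges. The bound becomes $O(L^{2+2a-\alpha})$, which tends to $0$. The rest of Section 2 is unchanged. $\square$

It is remarked in [ADKS] that the one-arm bound $\mathbb P_{p_c}(0\leftrightarrow\partial B_n)=O(n^{-1-c})$, with $c>0$, suffices for their argument. By independence in two disjoint boxes, that bound implies $\mathbb P_{p_c}(0\leftrightarrow x)=O(\|x\|^{-2-2c})$. So the proposition contains this conditional form of their result as well.

## References

- **[ADKS]** D. Ahlberg, H. Duminil-Copin, G. Kozma, V. Sidoravicius, *Seven-dimensional forest fires*, Ann. Inst. H. Poincaré Probab. Statist. 51 (2015), 862–866.
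- **[AN]** M. Aizenman, C. M. Newman, *Tree graph inequalities and critical behavior in percolation models*, J. Stat. Phys. 36 (1984), 107–143.
- **[BB]** J. van den Berg, R. Brouwer, *Self-destructive percolation*, Random Structures Algorithms 24 (2004).
- **[BDNS]** B. Bock, M. Damron, C. M. Newman, V. Sidoravicius, *Percolation of finite clusters and shielded paths*, arXiv:1811.01678.
- **[DST]** H. Duminil-Copin, V. Sidoravicius, V. Tassion, *Absence of infinite cluster for critical Bernoulli percolation on slabs*, Comm. Pure Appl. Math. 69 (2016).
- **[EGPS]** D. van Engelenburg, C. Garban, R. Panis, F. Severo, *One-arm exponents of high-dimensional percolation revisited*, arXiv:2510.21595.
- **[EJ]** J. Edmonds, E. L. Johnson, *Matching, Euler tours and the Chinese postman*, Math. Programming 5 (1973).
- **[FH]** R. Fitzner, R. van der Hofstad, *Mean-field behavior for nearest-neighbor percolation in $d>10$*, Electron. J. Probab. 22 (2017).
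- **[G]** G. Grimmett, *Percolation*, 2nd ed., Springer, 1999.
- **[GHK]** G. Grimmett, A. Holroyd, G. Kozma, *Percolation of finite clusters and infinite surfaces*, Math. Proc. Cambridge Philos. Soc. 156 (2014).
- **[GM]** G. Grimmett, J. Marstrand, *The supercritical phase of percolation is well behaved*, Proc. Roy. Soc. London Ser. A 430 (1990).
- **[Ha]** T. Hara, *Decay of correlations in nearest-neighbor self-avoiding walk, percolation, lattice trees and animals*, Ann. Probab. 36 (2008).
- **[Hu]** T. Hutchcroft, *Power-law bounds for critical long-range percolation below the upper-critical dimension*, arXiv:2008.11197.
- **[KMS]** D. Kiss, I. Manolescu, V. Sidoravicius, *Planar lattices do not recover from forest fires*, Ann. Probab. 43 (2015).
- **[KN]** G. Kozma, A. Nachmias, *Arm exponents in high dimensional percolation*, J. Amer. Math. Soc. 24 (2011).
- **[PS]** R. Panis, B. Schapira, *On reversing the Simon–Lieb inequality in high-dimensional percolation*, arXiv:2605.30299.
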